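\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{op}{Open Problem}[section]
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[Optimal Robin gap bounds]{Optimal gap bounds for 1-D Robin Schr\"odinger operators with single-well or convex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every Robin parameter in $(-\infty,\infty]$, constants minimize the fundamental gap of a Schr\"odinger operator on an interval, both among single-well potentials with centered transition point and among convex potentials. This proves a conjecture of Ashbaugh and Kielty. We then drop the centering hypothesis and find the optimal lower bound, both for each prescribed transition point and over all single-well potentials. For Dirichlet conditions on an interval of length $L$ the latter bound is $2\pi^2/L^2$, which corrects a value in the literature.
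\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Consider on $I=(-L/2,L/2)$ the eigenvalue problem
\begin{equation}
\label{eq:prob}
\begin{cases}
-u''+Vu=\lambda u \quad \text{in } I,\\
u'(-L/2)=\alpha u(-L/2), \quad u'(L/2)=-\beta u(L/2),
\end{cases}
\end{equation}
where $V\in L^1(I)$ is real and $\alpha,\beta\in(-\infty,\infty]$. An infinite parameter stands for the Dirichlet condition. The eigenvalues $\lambda_1<\lambda_2<\cdots$ are simple, and our subject is the fundamental gap
\[\Lambda(V,(\alpha,\beta))=\lambda_2-\lambda_1 .\]
We abbreviate it to $\Lambda(V,\alpha)$ when $\beta=\alpha$.

\begin{defi}
For $\tau\in[-L/2,L/2]$, let $\Ss_\tau$ be the set of $V\in L^1(I)$ that, after a change on a null set, are nonincreasing on $(-L/2,\tau)$ and nondecreasing on $(\tau,L/2)$. These are the \emph{single-well potentials} with \emph{transition point} $\tau$.
\end{defi}

Ashbaugh and Kielty \cite[Theorem 1.1]{AK} proved that $\Lambda(V,\alpha)\geq\Lambda(0,\alpha)$ for bounded $V\in\Ss_0$ when $\alpha\geq0$. Andrews, Clutterbuck, and Hauer \cite[Theorem 1.4]{ACH} proved the same inequality for convex $V$ when $\alpha\geq-1/L$. Conjecture 3.1 of \cite{AK} asserts that neither restriction on $\alpha$ is needed. The conjecture is the case $\alpha=\beta$ of our first result.

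\begin{theorem}
\label{thm:main}
Suppose that $V\in\Ss_0$, or that $V\in L^1(I)$ is convex. Then
\[\Lambda(V,(\alpha,\beta))\geq\Lambda(0,\min\{\alpha,\beta\})\quad\text{for all }\alpha,\beta\in(-\infty,\infty].\]
Equality holds exactly when $V$ is constant and $\alpha=\beta$.
\end{theorem}

For convex $V$ and unequal parameters, the inequality was known in the range $\alpha,\beta\geq-1/L$ \cite[Theorem 1.4]{AK}. Along the way we show that the gap of a centered step increases strictly with its height, for every $\alpha$ (Proposition \ref{prop:mono}). This was observed numerically in \cite{AK}.

The inequality fails for single-well potentials whose transition point is off center \cite[Theorem 1.1]{AK}, and so one asks what the correct bound is for them. The answer is expressed through the problem with no potential. Put
\begin{equation}
\label{eq:star}
\Lambda_*(\alpha)=\inf_{b\in(-\infty,\infty]}\Lambda(0,(b,\alpha)).
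\end{equation}
This is a minimization in one variable of an elementary quantity: for finite $\alpha$ and $b$, the eigenvalues involved are the two smallest real roots of
\[(\lambda-\alpha b)\,\frac{\sin (L\sqrt\lambda)}{\sqrt\lambda}=(\alpha+b)\cos (L\sqrt\lambda).\]

\begin{theorem}
\label{thm:general}
Let $\alpha,\beta\in(-\infty,\infty]$. Every single-well potential $V$, whatever its transition point, satisfies
\[\Lambda(V,(\alpha,\beta))>\Lambda_*(\min\{\alpha,\beta\}),\]
and the right side is the infimum of the left side over such $V$. The function $\Lambda_*$ is positive and strictly increasing, and its Dirichlet and Neumann values are
\[\Lambda_*(\infty)=\frac{2\pi^2}{L^2},\qquad \Lambda_*(0)=\frac{\xi^2+\eta^2}{L^2}\approx\frac{9.270}{L^2},\]
where $\xi>0$ and $\eta\in(\pi/2,\pi)$ solve $\xi\tanh\xi=1$ and $\eta\tan\eta=-1$.
\end{theorem}

For comparison, $\Lambda(0,\infty)=3\pi^2/L^2$ and $\Lambda(0,0)=\pi^2/L^2$. The free parameter $b$ appears in \eqref{eq:star} because a thin, deep well next to an endpoint acts as a change of the boundary condition there.

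Our last result joins the previous two by giving the optimal bound
\[\Lambda_\tau(\alpha)=\inf_{V\in\Ss_\tau}\Lambda(V,\alpha)\]
for each position of the transition point.

\begin{theorem}
\label{thm:tau}
Let $\alpha\in(-\infty,\infty]$ and $0<|\tau|<L/2$, and let $J$ be the longer of the two intervals into which $\tau$ divides $I$. Then
\[\Lambda_\tau(\alpha)=\min_{m>0}\Lambda(m\one_J,\alpha),\]
and every minimizer in $\Ss_\tau$ has the form $c+m\one_J$ with $c\in\R$ and $m>0$. Furthermore, $\Lambda_\tau(\alpha)$ is a strictly decreasing function of $|\tau|\in[0,L/2)$. It equals $\Lambda(0,\alpha)$ at $\tau=0$ and tends to $\Lambda_*(\alpha)$ as $|\tau|\to L/2$.
\end{theorem}

\section{\textbf{Literature}}

Under Dirichlet conditions, constants were shown to minimize the gap by Ashbaugh and Benguria \cite{AB} for symmetric single-well potentials, by Lavine \cite{Lav} for convex potentials, and by Horv\'ath \cite{Hor} for $\Ss_0$. Lavine also treated Neumann conditions, and the Neumann analogue of Horv\'ath's theorem is due to Cheng, Kung, Law, and Lian \cite{CKLL}. For Robin conditions the closest works are \cite{ACH} and \cite{AK}, both of which cover all $\alpha$ when the single-well potential is symmetric. Linear potentials with Robin conditions are also studied in \cite{AE}. Related results concern weighted operators \cite{Ahr,AEH}, metric graphs \cite{AEHK}, and the Dirichlet $p$-Laplacian \cite{CH}. In higher dimensions, the Dirichlet gap conjecture for convex domains was proved by Andrews and Clutterbuck \cite{AC}, while for negative Robin parameter the gap can degenerate \cite{Kie}.

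Off-center transition points were considered by Yu and Yang \cite{YY} under an additional hypothesis, and without restriction by El Allali and Harrell \cite{EH}. The latter authors showed that the minimizers among single-well potentials with $0\leq V\leq M$ are step functions, and studied the limit $M\to\infty$ for Dirichlet conditions. They state the lower bound $2.04575\ldots\times\pi^2/L^2$, which is repeated in \cite{AK}. Theorem \ref{thm:general} shows that the constant must be $2$. Remark \ref{rem:EH} gives an explicit counterexample to the larger value and locates the discrepancy.

Our reduction to step and linear potentials follows the variational method of \cite{Lav,Hor,EH,AK}. Two further ideas are needed. For $\alpha\leq0$ we compare the second eigenfunction with its mirror image, which handles step and linear potentials together. For general single-well potentials we let one boundary parameter vary freely, which forces the optimal potential to be constant.

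\section{\textbf{Open problems and questions}}

\subsection*{Uniqueness:} We show that the minimizing $b$ in \eqref{eq:star} is unique when $\alpha=0$ or $\alpha=\infty$. We do not prove this for other $\alpha$, nor do we prove that the optimal height in Theorem \ref{thm:tau} is unique.

\begin{op}
Does $b\mapsto\Lambda(0,(b,\alpha))$ have only one critical point in $\R$? Does $m\mapsto\Lambda(m\one_J,\alpha)$ have only one in $(0,\infty)$?
\end{op}

\subsection*{A uniform ratio:} By Theorem \ref{thm:general}, the ratio $\Lambda_*(\alpha)/\Lambda(0,\alpha)$ is about $0.939$ at $\alpha=0$ and is $2/3$ at $\alpha=\infty$.

\begin{op}
Is this ratio decreasing in $\alpha$? If so, then $\Lambda(V,\alpha)>\frac23\Lambda(0,\alpha)$ for every single-well potential and every $\alpha$.
\end{op}

\section{\textbf{Preliminary lemmas}}

By scaling we take $L=2$ from now on, so that $I=(-1,1)$. The gap does not change when a constant is added to $V$, or when $V$ is reflected and $\alpha,\beta$ are exchanged. When the problem is posed on another interval $J$, we write its gap as $\Lambda(V,(\alpha,\beta);J)$.

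We use the following standard facts about regular Sturm--Liouville problems; see \cite{KZ} and \cite[Chapters 3 and 4]{Z}. The eigenvalues are given by the min--max principle for the form
\[Q(f)=\int_I(f'^2+Vf^2)\,dx+\alpha f(-1)^2+\beta f(1)^2,\qquad f\in H^1(I),\]
where at a Dirichlet endpoint $f$ must vanish and the boundary term is omitted. The $L^2$-normalized eigenfunction $u_j$ has $j-1$ zeros in $I$. We choose signs so that $u_1$ and $u_2$ are positive just to the right of $-1$, and call the zero of $u_2$ in $I$ the point $x_0$. Both $\lambda_j$ and $u_j\in C^1(\bar I)$ depend continuously on $(V,\alpha,\beta)\in L^1(I)\times(-\infty,\infty]^2$. Finally, set
\[g=u_2^2-u_1^2,\qquad \Psi(x)=\int_x^1 g .\]
Then $\int_Ig=0$, and for $P\in L^1(I)$
\begin{equation}
\label{eq:HF}
\frac{d}{dt}\Big|_{t=0}\Lambda(V+tP,(\alpha,\beta))=\int_IPg\,dx .
\end{equation}
If $\alpha=\cot\theta$ with $\theta\in[0,\pi)$, then
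\begin{equation}
\label{eq:HFb}
\frac{\partial\lambda_j}{\partial\theta}=-\big(u_j(-1)^2+u_j'(-1)^2\big),
\end{equation}
the derivative being one-sided at $\theta=0$. The same formula holds at the right endpoint.

The first lemma goes back to \cite{AB}; for Robin conditions see \cite{ACH,AK}. To ``slightly decrease'' an infinite parameter means to replace it by a large finite one.

\begin{lemma}
\label{lem:shape}
The ratio $w=u_2/u_1$ satisfies $w'<0$ on $I$. There are points $-1\leq x_-<x_0<x_+\leq1$, at least one of $x_\pm$ lying in $I$, such that $g<0$ on $(x_-,x_+)$ and $g>0$ on $I\setminus[x_-,x_+]$. In addition:

\noindent(i) If $x_->-1$, then slightly decreasing $\alpha$ strictly decreases the gap, and $g(-1)>0$ when $\alpha$ is finite. If $x_+<1$, the same statements hold for $\beta$ and $g(1)$.

\noindent(ii) There is $z\in[-1,1]$ with $\Psi<0$ on $(-1,z)$ and $\Psi>0$ on $(z,1)$. We have $z\in I$ if and only if both $x_\pm$ lie in $I$, and then $x_-<z<x_+$.
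\end{lemma}

\begin{proof}
The Wronskian identity gives $u_1^2w'(x)=-\Lambda\int_{-1}^xu_1u_2$. This is negative on $I$, since $u_1u_2$ has mean zero and changes sign once, from positive to negative. The function $w$ extends continuously to $\bar I$, by l'H\^opital's rule at a Dirichlet endpoint. Let $x_-$ be the solution of $w=1$ if $w(-1)>1$, and let $x_-=-1$ otherwise. Define $x_+$ in the same way from $w=-1$. The sign pattern follows from $g=(w^2-1)u_1^2$, and one of $x_\pm$ is interior because $\int_Ig=0$.

At $-1$ we have $(u_2,u_2')=w\cdot(u_1,u_1')$. So if $w(-1)>1$, then \eqref{eq:HFb} gives $\partial\Lambda/\partial\theta<0$, and (i) follows. Part (ii) follows from $\Psi(\pm1)=0$ and $\Psi'=-g$. Here $z=-1$ if $x_-=-1$, and $z=1$ if $x_+=1$.
\end{proof}

We call the problem \emph{balanced} if both $x_\pm$ lie in $I$. By (ii), it is balanced if $\Psi$ vanishes somewhere in $I$. In particular it is balanced if $\int_Ixg=0$, because $\int_Ixg=\int_I\Psi$. When $V=0$ and $\alpha=\beta$, the function $g$ is even, and so $z=0$. In that case \eqref{eq:HFb} recovers the known fact \cite[Corollary 1.3]{AK} that $\Lambda(0,\alpha)$ increases with $\alpha$. Hence
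\begin{equation}
\label{eq:free}
\Lambda(0,\alpha)\leq 3\pi^2/4 .
\end{equation}

Let $\C$ be the set of convex functions in $L^1(I)$. For $M>0$ define
\[\Ss_\tau^M=\{V\in\Ss_\tau:0\leq V\leq M\},\qquad \C^M=\{V\in\C: |V'|\leq M\}.\]
Each $V\in\Ss_\tau$ is an $L^1$-limit of its truncations, and these lie in the classes $\Ss_\tau^M$ up to additive constants. Each $V\in\C$ is an $L^1$-limit of members of the classes $\C^M$, obtained by replacing $V$ with tangent lines near the endpoints. Therefore a lower bound for the gap on every $\Ss_\tau^M$, or on every $\C^M$, extends to $\Ss_\tau$, or to $\C$.

The perturbations in the next lemma are adapted from \cite{Lav,Hor,EH,AK}. The points $x_\pm$ and $z$ are those of the minimizer.

\begin{lemma}
\label{lem:min}
Fix $\alpha$, $\beta$, $M>0$ and $\tau\in I$.

\noindent(i) The gap has a minimizer in $\Ss_\tau^M$, and each minimizer $V$ satisfies one of the following:
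\begin{itemize}
\item[(a)] $z=\tau$, and $V$ is constant on each side of $\tau$;
\item[(b)] $z>\tau$, and $V=M\one_{(s,1)}$ with $s=\max\{\tau,x_-\}$;
\item[(c)] $z<\tau$, and $V=M\one_{(-1,s)}$ with $s=\min\{\tau,x_+\}$.
\end{itemize}
A minimizer over all of $\Ss_\tau$, if there is one, satisfies (a).

\noindent(ii) The gap has a minimizer in $\C^M$, and each minimizer is affine. A minimizer over all of $\C$, if there is one, is affine and its problem is balanced.
\end{lemma}

\begin{proof}
Minimizers exist in $\Ss_\tau^M$ by Helly's selection theorem. They exist in $\C^M$ by the Arzel\`a--Ascoli theorem, after normalizing $V(0)=0$. All four classes are convex sets, so by \eqref{eq:HF} a minimizer $V$ satisfies
\begin{equation}
\label{eq:first}
\int_I(V-W)g\,dx\leq0\quad\text{for every $W$ in its class.}
\end{equation}

\textbf{Part (i)}: Suppose $z=\tau$, so that $-1<x_-<\tau<x_+<1$. Let $W$ equal $V(x_-)$ on $(-1,\tau)$ and $V(x_+)$ on $(\tau,1)$. Then $(V-W)g\geq0$, and \eqref{eq:first} forces $V=W$ a.e. If $V$ minimizes over all of $\Ss_\tau$, then the choices $W=V\pm\one_{(\tau,1)}$ give $\Psi(\tau)=0$. So $z=\tau$, and the same argument applies.

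Now suppose $V$ minimizes in $\Ss_\tau^M$ and $z>\tau$. For $0<t<M$, the set $\{V>t\}$ agrees a.e.\ with $(-1,a_t)\cup(b_t,1)$ for some $-1\leq a_t\leq\tau\leq b_t\leq1$. Thus
\[\int_IVg\,dx=\int_0^M\big(\Psi(b_t)-\Psi(a_t)\big)\,dt .\]
The function $\Psi$ strictly decreases on $[-1,x_-]$, strictly increases on $[x_-,z]$, is negative on $(-1,z)$, and is nonnegative on $[z,1]$. So its maximum over $[-1,\tau]$ is attained only at $-1$, and its minimum over $[\tau,1]$ is attained only at $s=\max\{\tau,x_-\}$. Taking $W=M\one_{(s,1)}$ in \eqref{eq:first} shows that $a_t=-1$ and $b_t=s$ for a.e.\ $t$, which is (b). The case $z<\tau$ follows by reflection.

\textbf{Part (ii)}: Let $W$ be the affine function that agrees with $V$ at $x_\pm$. It lies in $\C^M$ if $V$ does. Convexity gives $(V-W)g\geq0$, and so $V=W$. If $V$ minimizes over all of $\C$, then the choices $W=V\pm x$ give $\int_Ixg=0$. The problem is then balanced, the values $V(x_\pm)$ are finite, and the same argument applies.
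\end{proof}

\begin{lemma}
\label{lem:reflect}
Let $\alpha=\beta$. Suppose $V(x)\geq V(-x)$ for $0<x<1$, with strict inequality for all $x$ near $1$.

\noindent(i) We have $u_1'(0)<0$ and $u_1(x)<u_1(-x)$ for $0<x<1$. If $\alpha$ is finite, then also $u_1(1)<u_1(-1)$.

\noindent(ii) We have $x_0<0$, and $|u_2(x)/u_2(-x)|$ is decreasing on $(|x_0|,1)$.
\end{lemma}

\begin{proof}
For an eigenfunction $u$ put $D(x)=u'(x)u(-x)+u(x)u'(-x)$. Then $D(1)=0$ by the boundary conditions, and
\[D'(x)=\big(V(x)-V(-x)\big)u(x)u(-x),\qquad \frac{d}{dx}\,\frac{u(x)}{u(-x)}=\frac{D(x)}{u(-x)^2}.\]
For $u=u_1$ this gives $D<0$ on $[0,1)$, which proves (i). For $u=u_2$, the product $u(x)u(-x)$ is negative on $(|x_0|,1)$, and so $D>0$ on $[|x_0|,1)$. If $x_0\geq0$, then $D(x_0)=u_2'(x_0)u_2(-x_0)\leq0$, a contradiction. Finally, $u_2(x)/u_2(-x)$ is negative and increasing on $(|x_0|,1)$.
\end{proof}

\section{\textbf{Centered single-well and convex potentials}}

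The core of Theorem \ref{thm:main} is the following statement about the two extremal families.

\begin{prop}
\label{prop:mono}
Let $P(x)=\sgn x$ or $P(x)=x$, and let $\alpha\in(-\infty,\infty]$. Then
\[\frac{d}{dt}\Lambda(tP,\alpha)>0\quad\text{for all } t>0 .\]
\end{prop}

The main new case is $\alpha<0$, treated in Step 2. Step 3 is a shortened form of the computation in \cite{Hor,AK}, extended to all step heights. Step 4, and the energy identity in Step 1, come from the argument of Lavine \cite{Lav} as adapted in \cite{ACH}.

\begin{proof}
Let $V=tP$ with $t>0$, and write $\Phi(t,\alpha)=\int_IPg$ for the derivative in question. Lemma \ref{lem:reflect} applies to $V$. The measure $dV$ is $2t\delta_0$ for the step and $t\,dx$ for the linear potential. Consider the condition
\begin{equation}
\label{eq:H}
\text{the problem is balanced and}\quad\int_Ig\,dV\leq0 .
\end{equation}
It holds whenever $\Phi=0$. Indeed, for the step we have $\Phi=2\Psi(0)$, so $\Phi=0$ gives $z=0$ and hence $g(0)<0$. For the linear potential, $\int_Ixg=0$ implies that the problem is balanced, and $\int_Ig\,dV=0$ always.

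\medskip
\noindent\underline{Step 1: the energy identity.} Let $\alpha$ be finite, and put
\[p_j=u_j(-1)^2,\qquad q_j=u_j(1)^2,\qquad \mu_j=\lambda_j+\alpha^2 .\]
The function $E_j=u_j'^2+(\lambda_j-V)u_j^2$ satisfies $dE_j=-u_j^2\,dV$. Its boundary values are $E_j(-1)=(\mu_j+t)p_j$ and $E_j(1)=(\mu_j-t)q_j$. Hence
\begin{equation}
\label{eq:energy}
\int_Iu_j^2\,dV=\mu_j(p_j-q_j)+t(p_j+q_j).
\end{equation}
Subtracting the two cases gives
\begin{equation}
\label{eq:energy2}
\int_Ig\,dV=(t+\mu_2)(p_2-p_1)+(t-\mu_2)(q_2-q_1)+\Lambda\cdot(p_1-q_1).
\end{equation}

We claim that $t+\mu_2>0$. The second eigenfunction $\phi$ for the zero potential is odd, so its eigenvalue $\nu$ satisfies
\[(\nu+\alpha^2)\int_0^1\phi^2=\int_0^1(\phi'+\alpha\phi)^2>0 .\]
Since $V\geq-t$, we have $\lambda_2\geq\nu-t$, and the claim follows.

Now assume \eqref{eq:H}. By Lemmas \ref{lem:shape} and \ref{lem:reflect},
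\begin{equation}
\label{eq:pq}
p_2>p_1,\qquad q_2>q_1,\qquad p_1>q_1 .
\end{equation}
The first and third terms on the right of \eqref{eq:energy2} are therefore positive, so the second must be negative. That is,
\begin{equation}
\label{eq:mu2}
\mu_2>t .
\end{equation}

\medskip
\noindent\underline{Step 2: if $\alpha\leq0$, then \eqref{eq:H} implies $\Phi>0$.} The trial function $f=e^{\alpha x}$ is nonincreasing, and so
\[Q(f)+\alpha^2\int_If^2=\int_IVf^2+2\alpha f(1)^2\leq0 .\]
Thus $\mu_1\leq0$. From \eqref{eq:energy}, \eqref{eq:H} and \eqref{eq:pq},
\[\mu_2(p_2-q_2)=\int_Iu_2^2\,dV-t(p_2+q_2)<\int_Iu_1^2\,dV-t(p_1+q_1)=\mu_1(p_1-q_1)\leq0 .\]
By \eqref{eq:mu2} we conclude that $q_2>p_2$. Lemma \ref{lem:reflect}(ii) now shows that
\begin{equation}
\label{eq:mirror}
|u_2(x)|>|u_2(-x)|
\end{equation}
for $|x_0|<x<1$.

To reach the remaining $x$, put $\zeta=u_2'+\alpha u_2$. On $(x_0,1)$ we have $u_2<0$ and $V\leq t<\mu_2$, so that
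\[(e^{-\alpha x}\zeta)'=e^{-\alpha x}(V-\mu_2)u_2>0 .\]
Since $\zeta(1)=0$, it follows that $u_2'<-\alpha u_2\leq0$ on $(x_0,1)$. Thus $|u_2|$ is strictly increasing on $[x_0,1]$, and \eqref{eq:mirror} holds for $0<x\leq|x_0|$ as well. Together with Lemma \ref{lem:reflect}(i), this gives $g(x)>g(-x)$ on $(0,1)$. Therefore
\[\Phi=\int_0^1P(x)\big(g(x)-g(-x)\big)\,dx>0 .\]

\medskip
\noindent\underline{Step 3: $\Phi\neq0$ for the step when $0<\alpha\leq\infty$.} Add a constant so that $V=m\one_{(0,1)}$ with $m=2t$. Then $\lambda_1>0$.

Let $y$ solve $-y''=\nu y$ on $(0,1)$ with $\nu>0$, $y'(0)=ky(0)$ and $y'(1)=-\alpha y(1)$. The quantity $E=y'^2+\nu y^2$ is constant, and integration by parts gives $2\nu\int_0^1y^2=E-[yy']_0^1$. Hence
\[\int_0^1y^2=F(\nu,k)\,y(0)^2,\qquad F(\nu,k)=\frac12\Big(1+\frac{k^2}{\nu}\Big)\Big(1+\frac{\alpha}{\nu+\alpha^2}\Big)+\frac{k}{2\nu},\]
where $\alpha/(\nu+\alpha^2)$ is read as $0$ if $\alpha=\infty$. For $k\geq0$, the function $F$ is strictly increasing in $k$ and nonincreasing in $\nu$. Also $F(\nu,k)>F(\nu,-k)$ for $k>0$.

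Since $x_0<0$, we may define $h_j=-u_j'(0)/u_j(0)$. We have $h_1-h_2=w'(0)/w(0)>0$. Put $r_j=\int_0^1u_j^2$. Applying the formula above to $u_j(-x)$ gives
\[1-r_j=F(\lambda_j,h_j)\,u_j(0)^2 .\]
Suppose $\Phi=0$. Then $r_2=r_1<1/2$ by Lemma \ref{lem:reflect}(i), and $u_2(0)^2<u_1(0)^2$ by \eqref{eq:H}.

If $h_2\geq0$, then $F(\lambda_2,h_2)<F(\lambda_1,h_1)$. This gives $1-r_2<1-r_1$, a contradiction.

If $h_2<0$, then $(\lambda_2-m)r_2=\int_0^1u_2'^2-[u_2u_2']_0^1>0$. So the formula also applies to $u_2$ on $(0,1)$, and it yields
\[r_2=F(\lambda_2-m,|h_2|)\,u_2(0)^2\geq F(\lambda_2,|h_2|)\,u_2(0)^2>F(\lambda_2,h_2)\,u_2(0)^2=1-r_2 .\]
This contradicts $r_2<1/2$.

\medskip
\noindent\underline{Step 4: $\Phi\neq0$ for the linear potential when $0<\alpha\leq\infty$.} With $E_j$ as in Step 1, we have $E_j(1)-E_j(-1)=-t$ and
\[(x^2E_j-2xu_ju_j'+u_j^2)'=(4\lambda_jx-5tx^2)u_j^2 .\]
Suppose $\Phi=0$. Integrating over $I$ and subtracting the two cases gives
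\begin{equation}
\label{eq:lav}
(1+2\alpha)\big[(q_2-q_1)-(p_2-p_1)\big]=4\Lambda\int_Ixu_1^2-5t\int_Ix^2g,
\end{equation}
where the left side is read as $0$ if $\alpha=\infty$. The right side is negative, because $\int_Ixu_1^2<0$ by Lemma \ref{lem:reflect}(i) and
\[\int_Ix^2g=\int_I(x-x_-)(x-x_+)g>0 .\]
This is already a contradiction if $\alpha=\infty$. For finite $\alpha$, \eqref{eq:energy2} and \eqref{eq:pq} give
\[(t+\mu_2)\big[(q_2-q_1)-(p_2-p_1)\big]=2t(q_2-q_1)+\Lambda\cdot(p_1-q_1)>0 .\]
So the left side of \eqref{eq:lav} is positive, again a contradiction.

\medskip
\noindent\underline{Step 5: the sign.} By Steps 2--4, the continuous function $\Phi$ has no zero on the connected set $(0,\infty)\times(-\infty,\infty]$. For the zero potential with $\alpha=0$ we have $g=\sin^2(\pi x/2)-1/2$, so $g(\pm1)>0>g(0)$. These inequalities persist for $\alpha=0$ and small $t>0$. Then \eqref{eq:H} holds, and $\Phi>0$ by Step 2. Hence $\Phi>0$ everywhere.
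\end{proof}

By reflection $\Lambda(tP,\alpha)$ is even in $t$. The proposition therefore implies
\begin{equation}
\label{eq:strict}
\Lambda(c+tP,\alpha)>\Lambda(0,\alpha)\quad\text{for all } c\in\R \text{ and } t\neq0 .
\end{equation}

\subsection*{Proof of Theorem \ref{thm:main}}

First let $\alpha=\beta$, and let $V_0$ minimize the gap in $\Ss_0^M$. Suppose $V_0$ is in case (b) of Lemma \ref{lem:min} with $s>0$. Then $x_0>x_-=s>0$, which contradicts Lemma \ref{lem:reflect}(ii) for $V_0=M\one_{(s,1)}$. By reflection, case (c) with $s<0$ is also impossible. Hence $V_0=c+t\sgn x$ for some $c$ and $t$. A minimizer in $\C^M$ has the form $c+tx$. In both cases \eqref{eq:strict} shows that the minimum is at least $\Lambda(0,\alpha)$. By approximation, the inequality holds on $\Ss_0$ and on $\C$.

For unequal parameters we may assume $\alpha<\beta$. Suppose first that $\beta$ is finite, and let $\rho_n(x)=2n^2(x-1+1/n)_+$. If $V$ belongs to $\Ss_0$ or to $\C$, then $V_n=V+(\beta-\alpha)\rho_n$ belongs to the same class. Since $\rho_n$ has integral $1$ and is supported in $[1-1/n,1]$,
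\[\Big|\int_I\rho_nf^2-f(1)^2\Big|\leq Cn^{-1/2}\|f\|_{H^1}^2 .\]
The min--max principle then gives $\Lambda(V_n,\alpha)\to\Lambda(V,(\alpha,\beta))$, and so $\Lambda(V,(\alpha,\beta))\geq\Lambda(0,\alpha)$. The case $\beta=\infty$ follows by continuity.

Finally, suppose $\alpha\leq\beta$ and equality holds. Then $V$ minimizes $\Lambda(\cdot,(\alpha,\beta))$ over all of $\Ss_0$ or all of $\C$. By Lemma \ref{lem:min}, the problem is balanced and $V=c+tP$ with $P=\sgn x$ or $P=x$. If $\beta>\alpha$, then by Lemma \ref{lem:shape}(i) a slight decrease of $\beta$ would bring the gap below $\Lambda(0,\alpha)$, contrary to the inequality just proved. So $\beta=\alpha$, and \eqref{eq:strict} forces $t=0$. The converse is clear. \qed

\section{\textbf{General single-well potentials}}

The first lemma shows that once the left boundary parameter is free to vary, a nondecreasing potential can only increase the smallest available gap.

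\begin{lemma}
\label{lem:monotoneV}
Let $\alpha\in(-\infty,\infty]$.

\noindent(i) If $V\in L^1(I)$ is nondecreasing, $b\in(-\infty,\infty]$ and $\beta\geq\alpha$, then
\[\Lambda(V,(b,\beta))\geq\Lambda_*(\alpha).\]
The inequality is strict unless $V$ is constant and $\beta=\alpha$.

\noindent(ii) The infimum \eqref{eq:star} is attained, and $0<\Lambda_*(\alpha)<\Lambda(0,\alpha)$. Every minimizing $b$ satisfies $b<\alpha$, and the corresponding eigenfunctions satisfy $u_1(-1)^2=u_2(-1)^2$.
\end{lemma}

\begin{proof}
Consider $\Lambda(tV,(b,\beta))$ as a function of
\[(t,b,\beta)\in[0,1]\times(-\infty,\infty]\times[\alpha,\infty].\]
The trial function $1-x$ shows that $\lambda_1\to-\infty$ as $b\to-\infty$, uniformly in $t$ and $\beta$. The constraint $f(-1)=0$ has codimension at most one, so $\lambda_2$ is at least the first eigenvalue of $tV$ with parameters $(\infty,\alpha)$. This is bounded below for $t\in[0,1]$. Thus the gap tends to $\infty$ uniformly as $b\to-\infty$, and it attains its minimum.

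Take any minimum point. There $x_-=-1$, since otherwise decreasing $b$ would decrease the gap. It follows that $x_+<1$, and so $\beta=\alpha$, since otherwise we could decrease $\beta$. Moreover $g<0$ on $(-1,x_+)$ and $g>0$ on $(x_+,1)$. If $V$ is not constant, then
\[\frac{\partial\Lambda}{\partial t}=\int_I\big(V-V(x_+)\big)g\,dx>0,\]
which forces $t=0$. So at every minimum point $tV$ is constant and $\beta=\alpha$, and the minimum value is $\Lambda_*(\alpha)$. This proves (i). It also shows that \eqref{eq:star} is attained, and hence positive.

The problem with $V=0$ and equal parameters is balanced, so Lemma \ref{lem:shape}(i) gives $\Lambda_*(\alpha)<\Lambda(0,\alpha)$. For $b\geq\alpha$, Theorem \ref{thm:main} gives $\Lambda(0,(b,\alpha))\geq\Lambda(0,\alpha)$. A minimizing $b$ is therefore less than $\alpha$, and in particular finite. At such a $b$ we have $0=\partial\Lambda/\partial b=u_2(-1)^2-u_1(-1)^2$.
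\end{proof}

The second lemma shows that a step potential can imitate any finite boundary parameter.

\begin{lemma}
\label{lem:imitate}
Let $\alpha,\beta\in(-\infty,\infty]$, $b\in\R$ and $s\in I$. There is $c\in\R$ such that
\[\Lambda(c\one_{(-1,s)},(\alpha,\beta))\leq\Lambda(0,(b,\beta);(s,1)).\]
\end{lemma}

\begin{proof}
Let $(\nu_j,\phi_j)$, $j=1,2$, be the first two eigenpairs of $-d^2/dx^2$ on $(s,1)$ with parameters $(b,\beta)$. Let $(\nu_0,\phi_0)$ be the first eigenpair on $(-1,s)$ with parameters $(\alpha,-b)$. Choose $c=\nu_1-\nu_0$. Extend each $\phi$ in the span of $\phi_1$ and $\phi_2$ continuously to a function $f$ on $I$, using a multiple of $\phi_0$ on $(-1,s)$.

Both $\phi_0$ and $\phi_1$ have logarithmic derivative $b$ at $s$. So the extension of $\phi_1$ is $C^1$, and it is an eigenfunction on $I$ with eigenvalue $\nu_1$. It has no zero in $I$, and hence $\lambda_1=\nu_1$.

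For a general $f$ of the above form, add and subtract $bf(s)^2$ to split $Q(f)$ into the forms of the two subintervals. This gives
\[Q(f)\leq\nu_1\int_{-1}^sf^2+\nu_2\int_s^1f^2\leq\nu_2\int_If^2 .\]
These $f$ make up a two-dimensional space, so $\lambda_2\leq\nu_2$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:general}}

Write $\alpha_0=\min\{\alpha,\beta\}$.

\medskip
\noindent\underline{The lower bound.} If $V$ is monotone and nonconstant, then the strict inequality follows from Lemma \ref{lem:monotoneV}(i), after a reflection if necessary. If $V$ is constant, then its gap is at least $\Lambda(0,\alpha_0)>\Lambda_*(\alpha_0)$. This covers all monotone potentials, and in particular the case $\tau=\pm1$.

Let $\tau\in I$. By Lemma \ref{lem:min}, the minimizers in $\Ss_\tau^M$ are monotone. By approximation, the gap is then at least $\Lambda_*(\alpha_0)$ on all of $\Ss_\tau$. A potential giving equality would be a minimizer over $\Ss_\tau$. It would be monotone by Lemma \ref{lem:min}, and we have just excluded equality for monotone potentials.

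\medskip
\noindent\underline{Sharpness.} By reflection assume $\beta=\alpha_0$, and let $b$ attain $\Lambda_*(\beta)$. The potentials in Lemma \ref{lem:imitate} are single-well, and by scaling and continuity
\begin{equation}
\label{eq:limit}
\Lambda(0,(b,\beta);(s,1))\to\Lambda_*(\beta)\quad\text{as } s\to-1 .
\end{equation}

\medskip
\noindent\underline{Properties of $\Lambda_*$.} Positivity is part of Lemma \ref{lem:monotoneV}(ii). If $\beta>\alpha$ and $b$ attains $\Lambda_*(\beta)$, then $\Lambda_*(\beta)=\Lambda(0,(b,\beta))>\Lambda_*(\alpha)$ by Lemma \ref{lem:monotoneV}(i). So $\Lambda_*$ is strictly increasing.

Now let $\alpha\in\{0,\infty\}$, let $b$ be a minimizer in \eqref{eq:star}, and put $p=u_1(-1)^2=u_2(-1)^2$. The quantity $u_j'^2+\lambda_ju_j^2$ is constant and equals $(\lambda_j+b^2)p$. Also $u_j(1)u_j'(1)=0$. Integration by parts gives
\[2\lambda_j=\int_I(u_j'^2+\lambda_ju_j^2)-[u_ju_j']_{-1}^1=2(\lambda_j+b^2)p+bp .\]
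That is, $2\lambda_j(1-p)=pb(1+2b)$ for $j=1,2$. Since $\lambda_1\neq\lambda_2$, we must have $p=1$ and $b\in\{0,-1/2\}$.

Suppose $\alpha=\infty$. The value $b=-1/2$ gives $u_1=\sqrt{3/8}\,(1-x)$ and $p=3/2$, and so it is excluded. Hence $b=0$, and
\[\Lambda_*(\infty)=(3\pi/4)^2-(\pi/4)^2=\pi^2/2 .\]

Suppose $\alpha=0$. Then $b<0$, and so $b=-1/2$. The first two eigenfunctions are multiples of $\cosh(\xi(1-x)/2)$ and $\cos(\eta(1-x)/2)$, which gives $\Lambda_*(0)=(\xi^2+\eta^2)/4$. Rescaling to length $L$ yields the stated values. \qed

\begin{rem}
\label{rem:EH}
Take Dirichlet conditions on $(0,\pi)$, and apply Lemma \ref{lem:imitate} with $b=0$ and a well of width $\pi/100$. The resulting single-well potential is
\[V=-\Big(2500-\frac{1}{4(0.99)^2}\Big)\one_{(0,\pi/100)},\]
and its gap is at most $2/(0.99)^2<2.041$. This is below the value $2.04575\ldots$ stated in \cite[Theorem 3.1]{EH}. In our notation, that value is $\Lambda(0,(-1/L,\infty))$ with $L=\pi$. The asymptotic analysis in \cite{EH} takes the first eigenvalue to lie below the top of the step, which in the limit restricts $b$ to $b\leq-1/L$. The true minimum is at $b=0$, where the first eigenvalue lies above the step.
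\end{rem}

\section{\textbf{Prescribed transition point --- proof of Theorem \ref{thm:tau}}}

By reflection we may assume $-1<\tau<0$, so that $J=(\tau,1)$.

We first rule out very high steps. Let $s\in[\tau,0]$. As $m\to\infty$, the forms for $m\one_{(s,1)}$ increase to the form of $-d^2/dx^2$ on $(-1,s)$ with parameters $(\alpha,\infty)$. Since $H^1(I)$ embeds compactly in $L^2(I)$, each eigenvalue increases to the corresponding eigenvalue of the limit problem. All these eigenvalues are continuous in $s$, so by Dini's theorem the convergence is uniform on $[\tau,0]$. By Theorem \ref{thm:general} on the interval $(-1,s)$, and by \eqref{eq:free}, the limiting gap satisfies
\[\Lambda(0,(\alpha,\infty);(-1,s))\geq\frac{2\pi^2}{(1+s)^2}\geq2\pi^2>\Lambda(0,\alpha).\]
Hence there is $m_0>0$ such that
\begin{equation}
\label{eq:high}
\Lambda(m\one_{(s,1)},\alpha)>\Lambda(0,\alpha)\quad\text{for all } m\geq m_0 \text{ and } s\in[\tau,0].
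\end{equation}

For $V=0$ we have $z=0$, and so $\Psi(\tau)<0$. By \eqref{eq:HF}, $\Lambda(m\one_J,\alpha)<\Lambda(0,\alpha)$ for small $m>0$. Let $M\geq m_0$, and let $V_0$ minimize the gap in $\Ss_\tau^M$. Then $\Lambda(V_0,\alpha)<\Lambda(0,\alpha)$, so $V_0\notin\Ss_0$ by Theorem \ref{thm:main}.

Now go through the cases of Lemma \ref{lem:min}. The potentials in case (c) belong to $\Ss_0$, and so do those in case (b) with $s\geq0$. Case (b) with $s<0$ is excluded by \eqref{eq:high}. We are left with case (a), so $V_0=c+m\one_J$. Here $m>0$ because $V_0\notin\Ss_0$, and $m<m_0$ by \eqref{eq:high}.

Thus for every $M\geq m_0$ the minimum over $\Ss_\tau^M$ equals $\min_{0<m<m_0}\Lambda(m\one_J,\alpha)$. By approximation this is also the minimum over $\Ss_\tau$, which proves the formula for $\Lambda_\tau(\alpha)$. Any minimizer in $\Ss_\tau$ has the form $c+m\one_J$ by Lemma \ref{lem:min}, and $m>0$ by Theorem \ref{thm:main}.

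To prove strict monotonicity, let $-1<\tau'<\tau\leq0$. A minimizer in $\Ss_\tau$ is nondecreasing and is constant on $(-1,\tau)$, so it belongs to $\Ss_{\tau'}$. It has no jump at $\tau'$, so it is not a minimizer in that class. Therefore $\Lambda_{\tau'}(\alpha)<\Lambda_\tau(\alpha)$.

The value at $\tau=0$ is given by Theorem \ref{thm:main}. Finally, let $b$ attain $\Lambda_*(\alpha)$. Theorem \ref{thm:general} and Lemma \ref{lem:imitate} give
\[\Lambda_*(\alpha)<\Lambda_\tau(\alpha)\leq\Lambda(0,(b,\alpha);(\tau,1)),\]
and by \eqref{eq:limit} the right side tends to $\Lambda_*(\alpha)$ as $\tau\to-1$. \qed

\end{document}
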